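# Chaotic Scattering on Convex Billiards: Full Dimension and Regular Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scattering on an attractive step potential whose wall is an analytic convex curve. We prove that the scattering is chaotic at every energy if and only if the curvature vanishes somewhere. In that case the singularities of the scattering functions have full Hausdorff dimension at every energy, as Lau, Finn and Ott conjectured for nonhyperbolic scattering. If the curvature is positive, the energies at which no particle is captured have Hausdorff dimension one, although for a generic wall the chaotic energies contain an open dense set. We also obtain a dimension bound for the quadrupole, bounds on the preferred scattering directions, and power laws for the delay time.

## 1. Introduction

Convex billiards have been a test case for Hamiltonian dynamics since Birkhoff. Lazutkin [1] showed that a smooth wall of positive curvature is accumulated by invariant curves. Mather [2] showed that a single point of zero curvature destroys all of them. Recently Baldomá, Florio, Leguil and Seara [3] proved that a generic analytic billiard has transverse homoclinic orbits at every rational winding number.

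Daniels, Vallières and Yuan [4] made the billiard into a scatterer by giving its wall a finite height. For a quadrupole they found numerically that the scattering functions are fractal and that particles leave in preferred directions. They expected the same for nonintegrable convex walls in general. Nöckel and Stone [5] found such directions in optical cavities.

For nonhyperbolic scattering, Lau, Finn and Ott [6] conjectured that the singular set has zero measure but full dimension. The closest rigorous results I know are those of Duarte and Gorodetski [7], which give invariant sets of large dimension for the standard map at large or generic parameter values. None of this work decides at which energies a step potential scatters chaotically.

In this paper we show that the answer depends on the minimum of the curvature.

- If the curvature has a zero, the singular set has full dimension at every energy, with no genericity assumption (Theorem 1).
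- For the quadrupole of [4] with deformation $b$ just below $2/7$, the dimension is nearly full at all energies up to order $(2/7-b)^{-7/3}$ (Theorem 2).
- A generic wall of positive curvature is chaotic on an open dense set of energies (Theorem 3).
- Every wall of positive curvature has a set of energies of dimension one with no singularities at all (Theorem 5). This includes every quadrupole with positive curvature.

Theorem 4 concerns the preferred directions and Theorem 6 the delay time.

Two earlier ideas are used. Section 3.3 is a scale-invariant version of Mather's method of changing a variational problem at a place that minimizers avoid [2,8]. The role of continued fractions in Section 4.5 was discovered for mushroom billiards, whose cap is exactly integrable, by Altmann, Motter and Kantz and by Dettmann and Georgiou [9].

Section 2 describes the model and its map. Section 3 develops estimates for the bound billiard, and Section 4 applies them to scattering. Section 5 discusses what remains open.

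## 2. Model System

The potential is $-1$ inside a bounded convex domain and $0$ outside. The wall is real analytic, has perimeter $1$, and is parametrized by arc length $s$. Its curvature $\kappa\ge0$ has finitely many zeros, which we call *flat points*. The example of [4] is, up to scale,

$$r(\vartheta)=1+bP_2(\sin\vartheta).\tag{1}$$

Let $\gamma\in(0,\pi)$ be the angle between a chord and the forward tangent. The billiard map $M$ acts on $(s,\gamma)$ and preserves the area $\sin\gamma\,ds\,d\gamma$. At energy $E>0$, a particle inside the well crosses the wall exactly when it is in the *asymptotic region*

$$H=\{\gamma_E<\gamma<\pi-\gamma_E\},\qquad \tan\gamma_E=E^{-1/2}.$$

Otherwise it is reflected. By Snell's law, incoming particles correspond to points $z\in H$. The delay time and the singular set are

$$N(z)=\inf\{n\ge1:M^nz\in H\},\qquad S_E=\{z\in H:N(z)=\infty\}.$$

By Poincaré recurrence $S_E$ has zero area. A single stable manifold contributes only curves to $S_E$. We therefore call $E$ *chaotic* if $\dim S_E>1$, and *regular* if $S_E$ is empty. Dimension always means Hausdorff dimension.

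Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the wall, and $\asymp$ means equality up to such factors.

### 2.1 Map

We lift $s$ to the real line. For $0\le t-s\le1$ let $\ell(s,t)$ be the length of the chord, and put

$$D(s,t)=t-s-\ell(s,t).$$

Billiard orbits are the stationary sequences of $\sum D(s_i,s_{i+1})$ with steps in $(0,1)$. We have

$$\partial_s^2D=\kappa(s)\sin\gamma-\frac{\sin^2\gamma}{\ell},\tag{2}$$

and the same formula holds at the other end of the chord.

We also use Lazutkin's coordinate $x=\int_0^s\kappa^{2/3}$. For an arc $I$, we write $|I|$ for its length and $k(I)$ for the maximum of $\kappa$ on it. Its *width* $w(I)$ is its length in the coordinate $x$. The width of a chord is that of its arc.

## 3. Bound Map and Phase Space

In Sections 3.1–3.3 the wall has at least one flat point. A *leg* is an interval of the line between consecutive flat points. Fractions of a leg are measured in $x$.

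Our aim is to show that an orbit with chords of width about $h$ has of order $1/h$ choices on each leg, while nearby orbits separate by at most a factor of order $1/h$ per leg.

### 3.1 Short Chords

**Lemma 1.** *Let $I=[a,a+|I|]$ run through a sequence of arcs with $|I|\to0$. Along a subsequence, $\kappa(a+|I|u)/k(I)$ converges to a nonzero polynomial $K(u)\ge0$, and*

$$\frac{D(a+|I|u,\,a+|I|v)}{k(I)^2|I|^3}\longrightarrow D_K(u,v)=\frac12\int_u^v(\psi-\bar\psi)^2 .$$

*Here $\psi'=K$, and $\bar\psi$ is the mean of $\psi$ on $[u,v]$. Both limits hold with all derivatives on compact sets, the second even after division by $(v-u)^3$.*

*Proof.* Let $m$ be the largest order of a zero of $\kappa$. Then $\sum_{j\le m}|\kappa^{(j)}|\ge c$. Equivalence of norms on polynomials of degree at most $m$ gives $k(I)\ge c|I|^m$. The rescaled Taylor remainder of $\kappa$ thus tends to zero with all derivatives, and the rescaled Taylor polynomials are bounded. This gives the first limit.

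If $\varphi$ is the tangent angle, so that $\varphi'=\kappa$, then

$$(t-s)^2-\ell^2=\int_s^t\!\!\int_s^t\bigl[1-\cos(\varphi(\sigma)-\varphi(\tau))\bigr]\,d\sigma\,d\tau=(t-s)^4F(s,t),$$

with $F$ smooth and symmetric. Hence

$$\frac{D}{(t-s)^3}=\frac{F}{1+\sqrt{1-(t-s)^2F}}.$$

Rescaling and expanding the cosine gives the second limit. ∎

Since $\psi$ is strictly increasing,

$$\partial_u\partial_vD_K=-\frac{(\bar\psi-\psi(u))(\psi(v)-\bar\psi)}{v-u}<0,\qquad
\partial_v^2D_K=(\psi(v)-\bar\psi)K(v)-\frac{(\psi(v)-\bar\psi)^2}{v-u},\tag{3}$$

and similarly for $\partial_u^2D_K$. Lemma 1 turns strict inequalities for the limits into uniform estimates for short arcs. In particular,

$$w(I)\asymp k(I)^{2/3}|I|,\qquad D\asymp w^3,\qquad \gamma\le k(I)|I|\le Cw.\tag{4}$$

Also, a subarc that contains a fixed fraction of the length of $I$ has width comparable to $w(I)$.

**Lemma 2.** *Suppose a short arc has width $w=x'-x$ and lies at $x$-distance $d\ge w$ from the flat points. Then*

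$$24D=w^3+w^5R(x,x'),\qquad |\partial^jR|\le Cd^{-2-j}\quad(j=0,1,2).$$

*Proof.* Away from the flat points, $24D/w^3$ is smooth and symmetric and equals $1$ on the diagonal. It therefore has the form $1+w^2R$ with $R$ smooth. This suffices when $d$ is bounded below.

For small $d$, apply Lemma 1 to the arc at $x$-distances between $d/2$ and $3d$ from the flat point. On this arc $\max\kappa/\min\kappa$ is bounded, so the limit $K$ is positive there. Thus $24D/w^3$, as a function of $(x/d,x'/d)$, has uniformly bounded derivatives of each order. Undoing the scaling gives the bounds. ∎

### 3.2 Separation of Nearby Orbits

We measure an infinitesimal variation $\delta s_i$ of an orbit by

$$e_i=\frac{|\delta s_i|+|\delta s_{i+1}|}{s_{i+1}-s_i}.$$

**Lemma 3.** *For each $B\ge1$ there is a $C$ such that the following holds for small $h$. If an orbit segment has all its widths in $[h/B,Bh]$ and passes at most $j$ flat points, then $e_i\le(C/h)^{j+1}e_0$ along it.*

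*Proof.* Let $I$ be the union of two consecutive arcs $I_1,I_2$. Since $w(I_\nu)\le k(I)^{2/3}|I_\nu|$, Eq. (4) gives $|I_\nu|\ge c|I|$. Lemma 1 and the first formula in (3) then give $e_{i+1}\le Ce_i$ at every bounce.

Let $n_ih$ be the $x$-distance from $x_i$ to the flat points, and let $n_*$ be a large constant. Near each flat point only boundedly many bounces have $n_i\le n_*$, and these cost a bounded factor. It remains to bound the growth by $C/h$ on the rest of a leg. There $he_i\asymp|\delta x_i|+|\delta w_i|$, where $w_i=x_{i+1}-x_i$.

Insert Lemma 2 in the orbit equation $\partial_2D(x_{i-1},x_i)+\partial_1D(x_i,x_{i+1})=0$ and differentiate. With $u_i=w_i\,\delta w_i/h$ we obtain

$$|u_i-u_{i-1}|\le\frac{C}{n_i^2}\bigl(|u_i|+|u_{i-1}|\bigr)+\frac{C}{n_i^3}|\delta x_i|,\qquad |\delta x_{i+1}-\delta x_i|\le B|u_i|.$$

For large $n_*$ the first inequality gives

$$|u_i|\le(1+Cn_i^{-2})|u_{i-1}|+Cn_i^{-3}|\delta x_i|.$$

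Define

$$Y_i=\max\Bigl(|u_{i-1}|,\frac{|\delta x_i|}{B^2n_i}\Bigr),\qquad Z_i=|\delta x_i|+B^2n_i|u_{i-1}|.$$

On the first half of the leg $n_{i+1}\ge n_i+1/B$, and so $Y_{i+1}\le(1+Cn_i^{-2})Y_i$. On the second half $n_{i+1}\le n_i-1/B$, and so

$$Z_{i+1}\le|\delta x_i|+B^2n_i|u_i|\le(1+Cn_i^{-2})Z_i.$$

The step across the midpoint increases $Z$ by at most a bounded factor. Since $\sum n_i^{-2}\le C$, the growth of $Y$ on the first half and of $Z$ on the second half is bounded. Finally,

$$Y_i\le|\delta x_i|+|u_{i-1}|\le Z_i\le2B^2n_iY_i\le(C/h)Y_i.$$

The growth over any part of this stretch is therefore at most $C/h$. ∎

### 3.3 Orbits with a Toll

To control the number of bounces on each leg, we charge for them. Let $\Delta$ be the diameter of the well. A *toll* is a function $\mu:\mathbb R\to(0,\Delta]$ that is constant on each open leg and takes the smaller adjacent value at each flat point.

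A toll is *$\delta$-slow* if its values on adjacent legs differ by a factor of at most $1+\delta$. We always take $\delta\le1$ so small that such a toll varies by at most a factor $2$ on intervals of length $4$.

A *chain* is a sequence $s_0\le\dots\le s_n$ with steps at most $1$. Its cost is

$$\sum_{i=0}^{n-1}D(s_i,s_{i+1})+\sum_{i=1}^{n-1}\mu(s_i).$$

A chain is *optimal* if it has the least cost among chains with the same ends, with $n$ free. Optimal chains exist because $\mu$ is lower semicontinuous and locally bounded away from zero. Their subchains are optimal.

**Lemma 4.** *There are $\delta,B>0$ such that every optimal chain with $s_n-s_0>1$, for a $\delta$-slow toll, has the following properties. Here $\mu$ is the local value of the toll.*

1. *Its steps are at most $1-1/B$, and its widths lie in $[\mu^{1/3}/B,\,B\mu^{1/3}]$.*
2. *It is a billiard orbit.*
3. *If $\mu$ is small, and $x_i<x_l$ lie in the middle half of a leg and span at least a quarter of the leg, then*
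$$\frac{x_l-x_i}{l-i}=(12\mu)^{1/3}+O(\mu^{2/3}).$$

*Proof.* (1) Inserting a vertex $s$ between $s_-$ and $s_+$ changes the cost by $\mu(s)-G$, where

$$G=\ell(s_-,s)+\ell(s,s_+)-\ell(s_-,s_+).$$

So $G\le\mu(s)$ for every possible insertion, and $G\ge\mu(s)$ for every vertex whose deletion leaves a chain.

As $s_+-s_-\to1$, the maximum of $G$ tends to twice the greatest distance from $s_-$ to the wall. This exceeds $\Delta$, because the midpoint of a diameter is not on the wall. Hence the steps stay uniformly away from $1$. Since $G$ is at most twice the shorter step, deletion proves the claim when $\mu$ is bounded below.

For small $\mu$, insertion forces the arcs to be short. At the midpoint of a short arc Lemma 1 gives $G\ge cw^3$, so $w^3\le C\mu$. For consecutive arcs $I_1,I_2$ with union $I$, Eq. (4) now gives $k(I)^2|I|^3\le C\mu$. Deletion and Lemma 1 give

$$\mu\le G\le Ck(I)^2|I|^2\min(|I_1|,|I_2|).$$

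Hence $|I_\nu|\ge c|I|$ and $w(I_\nu)\ge c\,w(I)\ge c\mu^{1/3}$. These constants do not depend on $\delta$.

(2) The toll is locally constant away from the flat points. It therefore suffices to show that no interior vertex is a flat point.

Suppose $z$ is such a vertex, with neighbors $s_\pm$. Put $I=[s_-,s_+]$ and $f(s)=D(s_-,s)+D(s,s_+)$. Since $\kappa(z)=0$,

$$f''(z)\le-c\mu/|I|^2,\qquad |f'''(s)|\le C\mu/|I|^3\quad\text{for }|s-z|\le c|I|.$$

For $\mu$ bounded below this follows from (2), part 1 and compactness. For small $\mu$ it follows from (3), part 1 and Lemma 1.

Move the vertex by a small fixed fraction of $|I|$, in a direction where the linear term of $f$ is not positive. This lowers $f$ by at least $c_1\mu$, with $c_1$ independent of $\delta$. It raises the toll by at most $\delta\mu$. Choosing $\delta<c_1$ contradicts optimality.

(3) Put $X=x_l-x_i$ and $n=l-i\asymp\mu^{-1/3}$. By Lemma 2 and the convexity of $w^3$, the subchain has

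$$\sum D\ge \frac{X^3}{24n^2}-Cn^{-4}.$$

The chains with the same ends and $n\pm1$ equal widths have $\sum D\le X^3/(24(n\pm1)^2)+Cn^{-4}$. Their total toll differs by $\pm\mu$. Comparing with both gives $X^3/(12n^3)=\mu+O(n^{-4})$. ∎

### 3.4 Positive Curvature

Now let $\kappa>0$, and let $\lambda^{-1}=\int_0^1\kappa^{2/3}ds$. We use two known results.

The first is the normal form of Lazutkin and of Marvizi and Melrose [1,10]. Near $\gamma=0$ there are smooth coordinates

$$\theta=\lambda x+O(\gamma)\pmod 1,\qquad \omega=2\lambda\kappa^{-1/3}\gamma+O(\gamma^2),$$

in which

$$M(\theta,\omega)=(\theta+\omega,\omega)+\mathcal R(\theta,\omega),\tag{5}$$

where $\mathcal R$ vanishes to infinite order at $\omega=0$.

The second is the KAM theorem in its Whitney-smooth form [1,11], applied to (5). Fix a large constant $\Lambda$, and consider the annulus $\varepsilon/\Lambda\le\omega\le\Lambda\varepsilon$ for small $\varepsilon$. A further smooth change of coordinates makes $\mathcal R$ vanish whenever $\omega$ belongs to

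$$\mathcal D=\{\omega:\ |q\omega-p|\ge\varepsilon^5q^{-2}\ \text{ for all }p\in\mathbb Z,\ q\ge1\}.$$

The distance of this change from the identity, and the new $\mathcal R$, are smaller in $C^3$ than any power of $\varepsilon$. At a non-isolated point of $\mathcal D$, the function $\mathcal R$ then vanishes to infinite order in $\omega$.

Let $\gamma_E\in[\varepsilon,2\varepsilon]$. In the annulus, $H$ is the region $\omega>W_E(\theta)$, where

$$W_E=2\lambda\gamma_E\kappa^{-1/3}+O(\varepsilon^2)\ \text{ in }C^2,\qquad \partial W_E/\partial\gamma_E\asymp1.$$

Let $\omega_E=W_E(\theta_E)$ be the minimum of $W_E$. It is a bi-Lipschitz function of $\gamma_E$, and

$$W_E(\theta)\le\omega_E+C_0\varepsilon|\theta-\theta_E|^2.\tag{6}$$

We call the wall *nondegenerate* if $\kappa>0$ and $\kappa''\ne0$ at each global maximum of $\kappa$. In that case $W_E''\ge c\varepsilon$ near each such maximum, and $W_E$ has a local minimum within $C\varepsilon$ of it. For $d\le c\varepsilon$ it follows that

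$$W_E(\theta)\le\omega_E+d\ \Longrightarrow\ \theta\text{ is within }C\sqrt{d/\varepsilon}\text{ of one of these local minima.}\tag{7}$$

The same description applies to $M^{-1}$, and by time reversal to clockwise orbits. We treat only counterclockwise orbits below.

## 4. Scattering

### 4.1 Walls with a Flat Point

**Theorem 1.** *If the wall has a flat point, then $\dim S_E=2$ for every $E>0$. Moreover, there are analytic arcs of incoming states that meet $S_E$ in a set of zero length and dimension $1$.*

*Proof.* Fix $E$, and let $h$ be small. Choose $J\asymp1/h$ numbers $h_1,\dots,h_J$ in $[h,(1+\delta/4)h]$ with spacing at least $Ah^2$, where $A$ is a large constant.

To each sequence $\sigma\in\{1,\dots,J\}^{\mathbb N}$ we assign a $\delta$-slow toll:

- It equals $\Delta$ up to a distant flat point $T$.
- It then falls by the factor $1+\delta$ on each leg, the last drop possibly being smaller, until it reaches $h^3/12$.
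- On the following legs $L_1,L_2,\dots$ it equals $h_{\sigma_1}^3/12,\ h_{\sigma_2}^3/12,\dots$

Fix $s_0\in[0,1)$. Take optimal chains from $s_0$ to endpoints tending to infinity, and pass to a convergent subsequence. The limit is a forward billiard orbit with the properties in Lemma 4. Let $g(\sigma)$ be its initial angle.

*The orbit visits $H$.* Let $s_n$ be the last vertex of an optimal chain before $T$, so that $n\ge T-2$. The cost up to $s_n$ is

$$s_n-s_0-\Delta+\sum_{i<n}(\Delta-\ell_i).$$

Compare this with a chain that steps onto a diameter, bounces along it, and steps off to $s_n$. We obtain $\sum(\Delta-\ell_i)\le2\Delta$. Some chord therefore has length at least $\Delta-2\Delta/(T-2)$.

This property passes to the limit orbit, since $n$ is bounded by Lemma 4. A diameter is normal to the wall. By compactness the chord lies in $H$ once $T$ is large, depending only on $E$.

*The orbit is captured.* By (4) and Lemma 4, $\gamma<\gamma_E$ from the time the toll falls below $c\gamma_E^3$. This happens provided $h\le c\gamma_E$. The orbit thus has a last point in $H$, and that point belongs to $S_E$. The time of this last visit is bounded by a number $n_E$ independent of $h$, $\sigma$ and $s_0$.

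*Different sequences give separated angles.* We claim that

$$\sigma_j\ne\sigma'_j\quad\Longrightarrow\quad|g(\sigma)-g(\sigma')|\ge c_{h,E}\,(h/C)^j,\tag{8}$$

where $C$ depends only on the wall.

Suppose the inequality fails, and move the initial angle continuously from $g(\sigma)$ to $g(\sigma')$. The number of bounces before $L_1$ is bounded in terms of $h$ and $E$, and their angles lie in a compact subset of $(0,\pi)$. These bounces magnify the variation by at most a constant $C_{h,E}$.

Now follow the vertices that originally lie in $L_1,\dots,L_j$. As long as each has moved by less than a small fixed fraction $\eta$ of its adjacent arcs, the widths remain comparable to $h$. Lemma 3 then applies, and bounds the relative displacements by

$$C_{h,E}\,(C/h)^{j+2}\,|g(\sigma)-g(\sigma')|.$$

This is less than $\eta/2$ if $c_{h,E}$ is small. By continuity the bound holds throughout the motion.

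In the middle third of $L_j$, corresponding vertices of the two orbits therefore differ by $O(h)$ in $x$. There are of order $1/h$ such vertices, so the two mean widths differ by $O(h^2)$. Part 3 of Lemma 4 gives $|h_{\sigma_j}-h_{\sigma'_j}|\le Ch^2$, with $C$ independent of $A$. For large $A$ this is a contradiction, which proves (8).

*Dimension.* Give the sequences the metric $J^{-j}$, where $j$ is the first place at which they differ. This space has dimension $1$. By (8), the map $g(\sigma)\mapsto\sigma$ is well defined and Hölder with exponent $\log J/\log(C/h)$. Hence

$$\dim\{g(\sigma)\}\ge\frac{\log J}{\log(C/h)}\ge1-\frac{C}{|\log h|}.$$

Every line $s=s_0$ thus meets the Borel set $\Sigma=\bigcup_{0\le n\le n_E}M^{-n}S_E$ in at least this dimension. Marstrand's slicing inequality [12] states that a plane Borel set whose vertical slices over an interval all have dimension at least $a>0$ has dimension at least $1+a$. Since $M$ is a diffeomorphism,

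$$\dim S_E\ge2-\frac{C}{|\log h|}.\tag{9}$$

Let $h\to0$. We obtain $\dim S_E=2$, and every vertical slice of $\Sigma$ has dimension $1$. Almost every slice has zero length. For such a slice, one of the finitely many arcs that make up the sets $H\cap M^n\{s=s_0\}$, $n\le n_E$, has the stated property. ∎

### 4.2 The Quadrupole

The shape (1) is proportional to $1-\beta\cos2\vartheta$, where $\beta=3b/(4+b)$. With $t=\beta\cos2\vartheta$, its curvature is proportional to

$$\frac{1+8\beta^2-6t-3t^2}{(1+4\beta^2-2t-3t^2)^{3/2}}.$$

The derivative in $t$ has the sign of $-[1+(1-16\beta^2)t+11t^2+3t^3]$, which is negative for $|\beta|\le1/5$. At $t=|\beta|$ the numerator equals $(1-|\beta|)(1-5|\beta|)$.

The wall is therefore nondegenerate for $-1/4<b<2/7$, $b\ne0$. At $b=-1/4$ and $b=2/7$ it has two flat points, and Theorem 1 applies. The proof also works close to these values. We state the result for $b$ near $2/7$.

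**Theorem 2.** *There are absolute constants $c,C$ such that, for small $\kappa_0=2/7-b>0$,*

$$\dim S_E\ge2-\frac{C}{|\log\kappa_0|}\qquad\text{for all }0<E\le c\,\kappa_0^{-7/3}.$$

*Proof.* Let the two ends $z$ of the minor axis take the place of the flat points. Near them $\kappa(s)\asymp\kappa_0+|s-z|^2$, uniformly in $b$.

Lemma 1 holds with $m=2$ for sequences in which $b$ also varies. The bound on $\max\kappa/\min\kappa$ used in Lemma 2 is uniform as well. Hence Lemmas 2 and 3, and parts 1 and 3 of Lemma 4, hold with uniform constants.

The equality $\kappa(z)=0$ was used only in part 2 of Lemma 4. By (2) and (3), that argument needs only that $\kappa(z)/k(I)$ be small. Since $|I|^2\le Ck(I)$,

$$\mu^{1/3}\asymp k(I)^{2/3}|I|\le Ck(I)^{7/6}.$$

The ratio is thus small enough whenever $\mu^{1/3}\ge C_1\kappa_0^{7/6}$, with $C_1$ large.

We may therefore take $h$ to be a large constant times $\kappa_0^{7/6}$ in the proof of Theorem 1. The condition $h\le c\gamma_E$ holds for $E\le c\kappa_0^{-7/3}$, and (9) gives the result. ∎

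### 4.3 Manifolds of the Periodic Orbits

From now on $\kappa>0$. The description of the scattering functions in [4] requires that the manifolds of trapped periodic orbits reach the asymptotic region. We prove this for the length-maximizing orbits of a generic wall.

We call a wall *generic* if, for each rational winding number $r$, it has a unique maximizing periodic orbit $O_r$, this orbit is hyperbolic, and all its homoclinic points are transverse. By [3], such walls form a residual set among the positively curved walls analytic in any given strip.

By an invariant curve we mean one that encircles the phase cylinder. We use the following facts from Birkhoff and Aubry–Mather theory [13].

- Invariant curves are Lipschitz graphs, and their limits in the open cylinder are invariant curves. Curves with different winding numbers are disjoint, and an irrational winding number has at most one curve.
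- If an invariant open half-annulus adjacent to $\gamma=0$ is the interior of its closure and stays away from $\gamma=\pi$, then its boundary is an invariant curve.
- Neighboring points of $O_r$ are joined by maximizing homoclinic orbits. An invariant curve with winding number $r$ would consist of $O_r$ and such orbits.
- Maximizing orbits with winding number greater than that of an invariant curve $\Gamma$ lie above $\Gamma$. If the winding number $\nu(\Gamma)$ is irrational, they approach $\Gamma$ uniformly as their winding number tends to $\nu(\Gamma)$.

For a generic wall, transversality forces every invariant curve to have irrational winding number. Let $\Gamma$ be the highest invariant curve in $\{\gamma\le\gamma_E\}$, which exists by [1]. Let $\Gamma'$ be its time reverse.

**Theorem 3.** *Let the wall be generic. At every energy, both invariant manifolds of each $O_r$ with $\nu(\Gamma)<r<1-\nu(\Gamma)$ meet $H$. The energy is chaotic whenever $\Gamma$ does not touch the line $\gamma=\gamma_E$. This condition holds on an open dense subset of $(0,\infty)$.*

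*Proof.* The set $U=\bigcup_{n\in\mathbb Z}M^nH$ is open and invariant. It is connected, because $H\cap MH$ contains the diameter orbit.

Consider the component of the complement of $\overline U$ adjacent to $\gamma=0$. It is an invariant half-annulus and is the interior of its closure. Its boundary is an invariant curve between $\Gamma$ and the line $\gamma=\gamma_E$, and so equals $\Gamma$. Thus $U$ accumulates on $\Gamma$, and likewise on $\Gamma'$.

Join neighboring points of $O_r$ by an unstable arc followed by a stable arc. This gives a closed loop $\mathcal C$ that separates $\Gamma$ from $\Gamma'$. There are nonempty open sets $U_-,U_+\subset U$ in the components of its complement that contain $\Gamma$ and $\Gamma'$, respectively. By recurrence for $M\times M$, there are points $z_\pm\in U_\pm$ with $M^nz_\pm\in U_\pm$ for infinitely many $n>0$.

Fix a compact path in $U$ from $z_-$ to $z_+$. It meets $M^{-n}\mathcal C$ for all these $n$. The unstable arcs of $M^{-n}\mathcal C$ shrink to $O_r$, so the path meets either a stable arc or $O_r$ itself. Hence the stable manifold meets $U$, and by invariance it meets $H$. The same argument for $M^{-1}$ treats the unstable manifold.

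Suppose that $\Gamma$ lies strictly below $\gamma_E$. For $r$ close to $\nu(\Gamma)$, so do $O_r$ and a transverse homoclinic orbit. Smale's theorem gives a horseshoe in $\{\gamma<\gamma_E\}$ that contains $O_r$. Its stable set has dimension greater than $1$ near each of its points [14], and it meets the open set $H$. Every point of this intersection has a last visit to $H$, and so lies in $\bigcup_{n\ge0} M^{-n}S_E$. Therefore $\dim S_E>1$.

Finally, the maxima of $\gamma$ on invariant curves form a relatively closed subset of $(0,\pi/2)$. Given two such curves, choose a rational $r$ between their winding numbers. The highest curve with winding number below $r$ and the lowest with winding number above $r$ are disjoint. Their maxima bound a gap in this closed set, which is therefore nowhere dense. ∎

### 4.4 Preferred Scattering Directions

In [4] the preferred directions were attributed to the islands around the period-two orbit. At high energy they are fixed by the curvature alone, and they apply to every long trajectory. The next theorem is a rigorous form of the adiabatic picture of [5].

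**Theorem 4.** *Let the wall be nondegenerate and $E$ large. Every particle with $C\sqrt E\le N<\infty$ leaves within distance $CE^{-1/2}$ of a global maximum of the curvature, at an angle of at most $C/E$ to the wall.*

*Proof.* Take $\varepsilon=\gamma_E$. The exit point is in $H$ and the preceding bounce is not, so $\omega\asymp\varepsilon$ there. By (5), $\omega$ changes by less than any power of $\varepsilon$ during the last $C/\varepsilon$ bounces. Meanwhile $\theta$ makes a full turn in steps of order $\varepsilon$.

One of these reflections is within $C\varepsilon$ of $\theta_E$. It is not in $H$, so (6) gives $\omega\le\omega_E+C\varepsilon^3$. At the exit point we therefore have

$$\omega_E\le W_E(\theta)<\omega\le\omega_E+C\varepsilon^3.$$

Now (7) locates the exit point, and $\gamma-\gamma_E\le C\varepsilon^3$. By Snell's law,

$$\sin^2\gamma_{\rm out}=\frac{\sin^2\gamma-\sin^2\gamma_E}{\cos^2\gamma_E}\le C\varepsilon^4.\qquad∎$$

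For the quadrupole, all these particles travel within an angle $CE^{-1/2}$ of one of the two directions parallel to the minor axis.

### 4.5 Regular Energies and Delay Times

The exceptional energies in Theorem 3 cannot be removed.

**Theorem 5.** *For every wall of positive curvature and every $E_0$, the regular energies above $E_0$ have dimension $1$. More precisely, for small $\varepsilon$, those with $\gamma_E\in[\varepsilon,2\varepsilon]$ have dimension at least $1-C\varepsilon$.*

*Proof.* Let $A$ be a large constant. Choose $E$ so that the fractional part of $1/\omega_E$ is irrational, with all partial quotients at most $1/(2A\varepsilon)-2$. By Jarník's theorem [15], the numbers with partial quotients at most $a$ have dimension at least $1-C/a$. These energies therefore have dimension at least $1-C\varepsilon$.

For them, $p\,|p/\omega_E-q|\ge2A\varepsilon$ whenever $p\ge1$. Treating $p\le2q\omega_E$ and $p>2q\omega_E$ separately gives

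$$|q\omega_E-p|\ge A\varepsilon/q\qquad(p,q\ge1).\tag{10}$$

Thus $\omega_E\in\mathcal D$. It is not isolated in $\mathcal D$, since the chosen values form a perfect set.

The region below and including the curve $\omega=\omega_E$ is invariant and misses $H$. Any reflection of an incoming particle therefore has $\omega=\omega_E+d$ with $0<d\le C\varepsilon$. We call $d$ its depth.

Put $\eta=\sqrt{d/(2C_0\varepsilon)}$. By (6), all points with depth greater than $d/2$ and $|\theta-\theta_E|\le\eta$ lie in $H$.

Let $Q=\lceil C_2/(\varepsilon\eta)\rceil$, with $C_2\ge1$ so large that $Q>1/\omega$. Dirichlet's theorem gives coprime $p,q$ with $q\le Q$ and $|q\omega-p|\le1/Q$. Necessarily $p\ge1$. By (10), $A\varepsilon/q\le1/Q+qd$. Hence, for large $A$,

$$q\ge\min\Bigl(\frac{A\varepsilon Q}{2},\sqrt{\frac{A\varepsilon}{2d}}\Bigr)\ge\frac4\eta.$$

The points $\theta+j\omega$, $1\le j\le q$, are within $1/q$ of the points $\theta+jp/q$. One of them is therefore within $\eta/2$ of $\theta_E$.

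It remains to account for $\mathcal R$. At depths up to $2d$ we have $|\mathcal R|\le\varepsilon^{10}d^2$. Over $Q$ steps, the error in either coordinate is at most

$$CQ^2\varepsilon^{10}d^2\le C\varepsilon^9d,$$

which is less than both $d/2$ and $\eta/2$. The particle thus reaches $H$ within

$$Q\le C(\varepsilon d)^{-1/2}\tag{11}$$

bounces, and $S_E$ is empty. ∎

Theorems 1 and 5 give the criterion stated in the abstract.

**Corollary.** *An analytic convex well scatters chaotically at every energy if and only if its wall has a flat point.*

The arithmetic of $\omega_E$ also governs the distribution of delay times. Let $P(n)$ be the area of $\{z\in H:N(z)>n\}$.

**Theorem 6.** *Let the wall be nondegenerate. At the regular energies constructed above, $P(n)\asymp n^{-3}$. At all energies outside a set of finite Lebesgue measure, $P(n)\ge c_an^{-2-a}$ for every $a>0$. The constants may depend on $E$.*

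*Proof.* We use the fact that the images $M^j\{z\in H:N(z)>j\}$, $j\ge0$, are disjoint and that $M$ preserves area.

*Regular energies.* By (7), the part of $H$ with depth at most $d$ has area $O(d^{3/2})$. By (11), a particle with $N>n$ enters at depth $O(n^{-2})$. Hence $P(n)\le Cn^{-3}$.

For the lower bound, consider the strip of depths $[d,2d]$, which has area of order $d$. Apply the proof of Theorem 5 in both time directions. Each point of the strip then lies on a scattering trajectory that enters at depth at most $3d$ and has $N\le Cd^{-1/2}$.

Those trajectories with $N\le n$ cover area at most $Cnd^{3/2}$. This is less than half of the strip if $d=cn^{-2}$ with $c$ small. The others cover area at most $Cd^{-1/2}P(n)$. Therefore $P(n)\ge cd^{3/2}\asymp n^{-3}$.

*Typical energies.* The values of $\omega$ in the annulus that lie outside $\mathcal D$ have measure $O(\varepsilon^5)$. The corresponding energies have measure $O(\varepsilon^2)$, which is summable over $\varepsilon=2^{-j}$. We discard these energies, a bounded interval of low energies, and a null set. We may then assume that $\omega_E$ is a non-isolated point of $\mathcal D$ with a typical continued fraction.

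For a typical number, $j^{-1}\log q_j$ has a positive limit, where $q_j$ are the denominators of the convergents. Also, partial quotients above any given bound have positive density among the indices of each parity [16]. So for any $\eta>0$, any $0<a<1/3$ and all large $n$, there is a convergent $p/q$ with

$$n^{a/2}\le q\le n^a,\qquad cq^{-3}\le d:=p/q-\omega_E\le\eta q^{-2}.$$

Consider the strip

$$\frac{\eta}{qn}\le\omega-\frac pq\le\frac{2\eta}{qn}.$$

Its depth is $d(1+o(1))$. Since $\mathcal R$ vanishes to infinite order at $\omega_E$, it is smaller there than any power of $n$. It can be neglected over $O(n)$ bounces.

By (6) and (7), at this depth $H$ contains an arc of length $cq^{-3/2}$ and is covered by boundedly many arcs of length $C\sqrt\eta/q$. Modulo $1/q$, the angle $\theta$ moves by at most $2\eta/q$ in $n$ bounces. For a small fixed $\eta$, at least half of the strip therefore avoids $H$ at times $0,\dots,n$.

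On the other hand, every $q$ bounces $\theta$ advances by between $\eta/n$ and $2\eta/n$, which is less than the length of that arc. Among any $q$ consecutive bounces, one is within $2/q$ of the arc and is moving toward it. Every orbit in the strip thus reaches $H$ within $Cn$ bounces, in both time directions.

An area $c/(qn)$ is therefore covered by trajectories with $n<N\le Cn$. This gives $P(n)\ge c/(qn^2)\ge cn^{-2-a}$. ∎

## 5. Conclusions

We have determined which analytic convex wells scatter chaotically at all energies. They are exactly the wells with a flat point, and for them the singular set always has full dimension. At a flat point an orbit can change its rate of bouncing by a fixed percentage, however close it runs to the wall. The resulting number of itineraries is of the same order as the greatest possible stretching.

For positive curvature, the character of the scattering depends on the arithmetic of the energy. Chaos is dense for a generic wall, but it is always interrupted by a set of regular energies of dimension one. For nondegenerate walls the decay of the delay time also changes with the energy. The preferred directions, in contrast, persist at all high energies.

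Several questions remain open. We have not proved the Lau–Finn–Ott conjecture at chaotic energies of positively curved walls. Theorem 3 concerns generic walls, and we do not know that a given quadrupole satisfies its hypothesis. The constants in Theorem 2 are not explicit, so it does not certify chaos at the value $b=0.15$ used in [4]. We have also not shown that its exponent $7/3$ is sharp.
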